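\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Kset}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Qset}{\mathbb Q}
\newcommand{\Zq}{\Zset[q^{\pm1}]}
\newcommand{\Ascr}{\mathcal A}
\newcommand{\Iscr}{\mathcal I}
\newcommand{\Jscr}{\mathcal J}
\newcommand{\Kscr}{\mathcal K}
\newcommand{\Lscr}{\mathcal L}
\newcommand{\Nscr}{\mathcal N}
\newcommand{\Rscr}{\mathcal R}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{On identities of any degree for minors of quantum matrices and the
complexity of their recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danilov and Karzanov characterized the universal homogeneous quadratic
identities on quantum minors by a condition called $q$-balancedness, whose
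direct verification takes exponential time. We extend the characterization to
identities of arbitrary degree $d$, over any commutative ring and for any
invertible $q$. We prove that for each fixed $d$ the universal identities can
be recognized in deterministic polynomial time. For quadratic identities,
polynomially many arithmetic operations suffice over every field and for every
nonzero $q$, roots of unity included. In contrast, it is NP-complete to decide
whether a commutative quadratic identity can be made a quantum one by inserting
powers of $q$, even for flag minors. This proves a conjecture of Danilov and
Karzanov.

\medskip
\emph{MSC-class}: 16T20, 05E10, 68Q17, 68W30
\end{abstract}

\section{Introduction}

Let $\Kset$ be a nonzero commutative ring and let $q\in\Kset$ be invertible.
The algebra $\Rscr=\mathcal O_q(\mathcal M_{m,n}(\Kset))$ of \emph{quantum
matrices} has generators $x_{ij}$, where $i\in[m]:=\{1,\ldots,m\}$ and
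$j\in[n]$. Its defining relations are, for $i<\ell$ and $j<k$,
\begin{gather*}
x_{ij}x_{ik}=qx_{ik}x_{ij},\qquad x_{ij}x_{\ell j}=qx_{\ell j}x_{ij},\\
x_{ik}x_{\ell j}=x_{\ell j}x_{ik},\qquad
x_{ij}x_{\ell k}-x_{\ell k}x_{ij}=(q-q^{-1})x_{ik}x_{\ell j}.
\end{gather*}
Many computations in $\Rscr$ come down to identities on the quantum minors
$[I|J]$. We study those of the form
\begin{equation}\label{eq:id}
\sum_{s=1}^N c_s\,[I^s_1|J^s_1]\,[I^s_2|J^s_2]\cdots[I^s_d|J^s_d]=0,
\qquad c_s\in\Kset,
\end{equation}
and call $d$ the \emph{degree}. Since $[\emptyset|\emptyset]=1$, every
polynomial relation among minors can be written in this way. An identity with
coefficients in $\Zq$ is \emph{universal} if it holds for all $\Kset$ and $q$,
or equivalently, for $\Kset=\Zq$.

Danilov and Karzanov~\cite{DK} treated homogeneous identities with $d=2$ and
$c_s=\pm q^{\delta_s}$. They attach to each term a set of planar matchings.
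Their main theorem says that the identity is universal exactly when it is
\emph{$q$-balanced}: the occurrences of each matching cancel in pairs, with
prescribed differences of exponents. The resulting recognition algorithm lists
all the matchings. It takes exponential time, since a single term can have a
Catalan number of them.

We obtain three results.
\begin{enumerate}
\item[(1)] \emph{A criterion in all degrees} (Theorem~\ref{tm:crit}). For
arbitrary $d,\Kset,q$, identity~\eqref{eq:id} is equivalent to an irredundant
system of balance equations, indexed by the nonnegative integer matrices of
width at most $d$. For $d=2$ they are the matching equations of~\cite{DK}.

\item[(2)] \emph{Recognition in polynomial time} (Theorem~\ref{tm:alg}). For
each fixed $d$, universality can be decided in deterministic polynomial time.
In particular, this is true of the $q$-balancedness of~\cite{DK}. Over a given
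field, polynomially many arithmetic operations suffice if $d$ is fixed and $q$
is not a root of unity, and also if $d=2$ and $q$ is arbitrary.

\item[(3)] \emph{Hardness of quantization} (Theorem~\ref{tm:np}). If only the
signs of a quadratic identity are given, then deciding the existence of
suitable exponents $\delta_s$ is NP-complete. This holds for flag minors, and
even if all the matchings are supplied with the input. NP-hardness in this form
was conjectured in~\cite[Sect.~8.1]{DK}.
\end{enumerate}

Our approach draws on several sources. We use the path model of
Casteels~\cite{Cas} and the flow exchange theorem of~\cite{DK}, whose
commutative predecessor is in~\cite{DKK}; see~\cite{DK2} for further work on
quadratic identities. At $q=1$, products of $d$ minors were related to planar
diagrams by Rhoades and Skandera~\cite{RhS} for $d=2$, by
Pylyavskyy~\cite{Pyl} for $d=3$, and by Fraser, Lam and Le~\cite{FLL} for all
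$d$. A quantum dimer model of higher rank is developed in~\cite{Dou}. The
action of quantum $\mathfrak{gl}_d$ on the $d$ factors of a product comes from
skew Howe duality~\cite{CKM}. Result~(1) combines this action with a leading
term argument of a kind familiar for determinantal ideals~\cite{BC}.

The main work is in (2) and (3). Our algorithm reads the row and column indices
one at a time and keeps only a small space containing the prefixes of all
terms, as in the identity test of Raz and Shpilka~\cite{RS} for the free
algebra. Here that space must be a direct summand of a module over the quantum
group. We extract it by Fitting decompositions, a device used by Brooksbank and
Luks~\cite{BL} for module isomorphism. Another recent complexity result on
quantum matrices is due to Pak and Soskin~\cite{PS}, who give a branching
program of polynomial size for the quantum determinant.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and
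states the known facts that we use. Sections~\ref{sec:crit}, \ref{sec:alg}
and~\ref{sec:np} prove results (1), (2) and (3), respectively.
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minors and corteges}

For $I=\{i_1<\cdots<i_k\}\subseteq[m]$ and $J=\{j_1<\cdots<j_k\}\subseteq[n]$,
put
\[
[I|J]:=\sum_{\sigma}(-q)^{\operatorname{inv}(\sigma)}
x_{i_1j_{\sigma(1)}}\cdots x_{i_kj_{\sigma(k)}},
\]
where $\sigma$ runs over the permutations of $[k]$. The \emph{diagonal} of this
minor is the set $\{(i_1,j_1),\ldots,(i_k,j_k)\}$. It is a \emph{flag} minor if
$I=[k]$. A \emph{$d$-cortege} is a sequence $S=(I_1|J_1,\ldots,I_d|J_d)$ with
$|I_a|=|J_a|$ for all $a$. We write
\[
[S]:=[I_1|J_1]\cdots[I_d|J_d],\qquad \kappa(S):=\sum_{a=1}^d(a-1)|I_a|,
\qquad L:=m+n.
\]
Thus~\eqref{eq:id} reads $\sum_s c_s[S_s]=0$.

Over $\Zq$ the algebra $\Rscr$ is a free module, with the ordered monomials as
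a basis. So an equality with coefficients in $\Zq$ may be proved over
$\Qset(q)$ and then specialized to any $\Kset,q$.

\subsection{Flows in the grid}

The \emph{grid} has inner vertices $(i,j)\in[m]\times[n]$, sources $(i,0)$ and
sinks $(0,j)$. For each inner vertex $(i,j)$ there are a horizontal edge from
$(i,j-1)$ to $(i,j)$ and a vertical edge from $(i,j)$ to $(i-1,j)$.

Let $\Lscr$ be the algebra of Laurent polynomials in variables $t_{ij}$ such
that $t_{ij}t_{i'j'}=qt_{i'j'}t_{ij}$ if $i=i'$, $j<j'$ or if $i<i'$, $j=j'$,
while variables in different rows and columns commute. It has the basis
$t^A:=\prod t_{ij}^{A(i,j)}$, where $A$ runs over the integer $m\times n$
matrices and the factors are ordered lexicographically.

The horizontal edge entering $(i,j)$ has weight $t_{i,j-1}^{-1}t_{ij}$, where
$t_{i0}:=1$. Vertical edges have weight 1. The weight of a directed path is the
product of the weights of its edges, in their order. An \emph{$(I|J)$-flow} is
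a system of vertex-disjoint directed paths from the sources indexed by $I$ to
the sinks indexed by $J$. By planarity, it joins the $r$th of these sources to
the $r$th of these sinks. Its weight $\wt$ is the product of the weights of its
paths, in increasing order of sources.

A \emph{multiflow} for $S$ is a tuple $\phi=(\phi_1,\ldots,\phi_d)$ in which
$\phi_a$ is an $(I_a|J_a)$-flow. Put $\wt(\phi):=\wt(\phi_1)\cdots\wt(\phi_d)$.
We use the following fact; see~\cite{Cas} and~\cite[Theorems~3.1--3.3]{DK}.
\begin{enumerate}
\item[(F1)] There is an algebra homomorphism $\Rscr\to\Lscr$, injective over
$\Qset(q)$, which sends each $[S]$ to the sum of the weights of the multiflows
for $S$.
\end{enumerate}

\subsection{Words and matchings}

Arrange the $L$ indices in one line: first the rows $m,m-1,\ldots,1$, then the
columns $1,\ldots,n$. We call them \emph{positions}. The \emph{word} of a
$d$-cortege has the letter $\{a: i\notin I_a\}$ at row $i$ and the letter
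$\{a: j\in J_a\}$ at column $j$. This identifies $d$-corteges with the words of
$L$ subsets of $[d]$ in which every $a\in[d]$ occurs exactly $m$ times.

Let $d=2$. Call a position \emph{white} if its letter is $\{1\}$, and
\emph{black} if it is $\{2\}$. (On rows these colors are opposite to those
of~\cite{DK}.) A family of 2-corteges is \emph{homogeneous} if the sets
$I_1\cap I_2$, $I_1\cup I_2$, $J_1\cap J_2$, $J_1\cup J_2$ are the same for all
its members. A matching is \emph{feasible} for $S$ if it is a noncrossing
perfect matching of the colored positions in which every couple has one end of
each color. We need the exchange theorem~\cite[Lemma~4.3 and Theorem~4.4]{DK}.
\begin{enumerate}
\item[(F2)] For a multiflow $(\phi_1,\phi_2)$ for $S$, the set of edges lying
in exactly one of the two flows determines a feasible matching. Let $M$ be
feasible for $S$, and let $S'$ arise from $S$ by swapping the colors in one
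couple of $M$. Then there is a bijection $\phi\mapsto\psi$ from the multiflows
for $S$ with matching $M$ to those for $S'$ with matching $M$. It satisfies
$\wt(\phi)=q\wt(\psi)$ if the couple consists of rows $f<g$ with $f\in I_1$, or
of columns $f<g$ with $f\in J_1$. It preserves weights if the couple consists
of a row and a column.
\end{enumerate}
Let $\xi(S,M)$ be the number of couples of $M$ whose earlier position is white.

\begin{lemma}\label{lm:match}
For a homogeneous family of 2-corteges there are elements $g_M\in\Lscr$ such
that every member $S$ satisfies, in $\Lscr$,
\[
q^{|I_2|}[S]=\sum_{M\text{ feasible for }S}q^{\xi(S,M)}g_M.
\]
\end{lemma}

\begin{proof}
Let $g_M$ be the sum of $q^{|I_2|-\xi(S,M)}\wt(\phi)$ over the multiflows for
$S$ with matching $M$. We must show that it does not depend on $S$. Two members
for which $M$ is feasible differ by swaps in some couples of $M$. So it
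suffices to consider one swap, in a couple whose earlier position is white.

If the couple consists of columns $f<g$, then $f\in J_1$. If it consists of
rows $f<g$, then the earlier position is $g\notin I_1$, so $f\in I_1$. In both
cases the swap preserves $|I_2|$, decreases $\xi$ by one, and divides the
weights by $q$. If the couple consists of a row and a column, then the row is
in $I_2$. The swap decreases both $|I_2|$ and $\xi$ by one and preserves the
weights.
\end{proof}

\subsection{Modules}

Put $v:=-q^{-1}$. Let $U$ be Lusztig's divided power form of the quantum
enveloping algebra of $\mathfrak{gl}_d$ with parameter $v$. Our $U$-modules are
graded by weights $\mu\in\Zset_{\ge0}^d$. Such a module is specified by its
grading and by the operators $E_a^{(r)},F_a^{(r)}$ for $1\le a<d$ and $r\ge1$.
Homomorphisms are the graded linear maps commuting with these operators. The
operator $K_a$ acts on weight $\mu$ by $v^{\mu_a-\mu_{a+1}}$. Over $\Zq$, the
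power $E_a^r$ of $E_a:=E_a^{(1)}$ is a nonzero scalar multiple of $E_a^{(r)}$,
and likewise for $F_a$.

Let $\Lambda$ be the quantum exterior algebra of the vector representation. It
has a basis $e_B$, $B\subseteq[d]$, and the weight of $e_B$ is the incidence
vector of $B$. The operator $E_a$ replaces $a+1$ by $a$ in $B$ if $a+1\in B$
and $a\notin B$, and gives zero otherwise. The operator $F_a$ makes the reverse
replacement. Higher divided powers act by zero. On $V\otimes\Lambda$ the action
is
\begin{equation}\label{eq:coprod}
\begin{aligned}
E_a^{(r)}(x\otimes y)&=E_a^{(r)}x\otimes y+v^{r-1}E_a^{(r-1)}K_ax\otimes E_ay,\\
F_a^{(r)}(x\otimes y)&=F_a^{(r)}x\otimes K_a^{-r}y+F_a^{(r-1)}x\otimes F_ay,
\end{aligned}
\end{equation}
where $E_a^{(0)}=F_a^{(0)}=1$. The module $\Lambda^{\otimes L}$ has a basis
$e_w$ indexed by words. Its basis vectors of weight $(m^d)=(m,\ldots,m)$ are
the vectors $e_S$ of the $d$-corteges.

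Let $\Kset$ be a field. For a module $V$, let $V^+$ be the sum of the images of
all $E_a^{(r)},F_a^{(r)}$ with $r\ge1$. A linear functional on $V$ is
\emph{invariant} if it vanishes on $V^+$ and on all weight spaces other than
$(m^d)$. In other words, it is a homomorphism to the one-dimensional dual Weyl
module $\nabla(m^d)$.

Tensor powers of $\Lambda$ are tilting modules for every field and every
$q\ne0$. We use the following standard facts about them;
see~\cite{Don,DPS} and the summary in~\cite[Sect.~2]{AST}.
\begin{enumerate}
\item[(T1)] Every direct summand of $\Lambda^{\otimes i}$ is a direct sum of
indecomposable tilting modules $T(\lambda)$, where $\lambda$ is a partition
with at most $d$ parts, each at most $i$.

\item[(T2)] The dimension of the space of invariant functionals on
$\Lambda^{\otimes L}$ is the coefficient of the Schur polynomial $s_{(m^d)}$ in
the character $\prod_{a=1}^d(1+z_a)^L$.

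\item[(T3)] If $1+q^2+\cdots+q^{2r-2}\ne0$ for $1\le r\le|\lambda|$, then
$T(\lambda)$ is the Weyl module, of dimension
$\prod_{a<b}(\lambda_a-\lambda_b+b-a)/(b-a)$.

\item[(T4)] If $d=2$ and $h=\lambda_1-\lambda_2$, then
$\dim T(\lambda)\le(h+1)^2$.
\end{enumerate}
The last bound follows from the character formula in~\cite[Sect.~3.4]{Don}
and~\cite[Sect.~3]{STWZ}. There $h+1$ is written in a mixed radix, with radices
at least 2 depending on $\Kset,q$. The Weyl factors of $T(\lambda)$ occur once
each and are obtained by changing the signs of non-leading digits. So there are
at most $h+1$ factors, each of dimension at most $h+1$.

\section{Identities of arbitrary degree}\label{sec:crit}

\subsection{Overlays}

The \emph{overlay} of a multiflow is the multiset of all edges of its $d$
flows. The \emph{hook} at $(i,j)$ is the path that goes horizontally from
$(i,0)$ to $(i,j)$ and then vertically to $(0,j)$. Its weight is $t_{ij}$. For
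a nonnegative integer $m\times n$ matrix $A$, let $H_A$ be the multiset of
edges formed by $A(i,j)$ copies of the hook at $(i,j)$, for all $i,j$.

\medskip\noindent\textbf{Definition.}
The \emph{width} of $A$ is the largest sum of its entries along a directed path
in the grid. Let $\Ascr$ be the set of nonnegative integer $m\times n$ matrices
of width at most $d$. For a $d$-cortege $S$ and $A\in\Ascr$, let $\Phi(S;A)$ be
the set of multiflows for $S$ with overlay $H_A$.
\medskip

The exponent of $t_{ij}$ in $\wt(\phi)$ is the multiplicity of the horizontal
edge entering $(i,j)$ minus that of the horizontal edge leaving it, if there is
one. These exponents determine the multiplicities of all horizontal edges, and
then of all vertical edges by flow conservation. Hence $\wt(\phi)$ is
proportional to $t^A$ if and only if the overlay of $\phi$ is $H_A$. In that
case define the integer $\zeta(\phi)$ by $\wt(\phi)=q^{\zeta(\phi)}t^A$,
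computed over $\Zq$.

For $f\in\Rscr$, let $\tau_A(f)$ be the coefficient of $t^A$ in the image of
$f$ in $\Lscr$. By~(F1),
\begin{equation}\label{eq:tau}
\tau_A([S])=\sum_{\phi\in\Phi(S;A)}q^{\zeta(\phi)}.
\end{equation}
Let $A(S)$ be the sum of the incidence matrices of the $d$ diagonals of $S$.
For any integer matrix $B$, put $\theta(B):=\sum_{i,j}ij\,B(i,j)$.

\begin{lemma}\label{lm:lead}
The image of $[S]$ in $\Lscr$ is a power of $q$ times $t^{A(S)}$, plus a linear
combination of monomials $t^B$ with $\theta(B)<\theta(A(S))$.
\end{lemma}

\begin{proof}
A horizontal edge in row $i'$ contributes $i'$ to $\theta$. A path from $(i,0)$
to $(0,j)$ has $j$ horizontal edges, all in rows $i'\le i$. So it contributes
at most $ij$, with equality only for the hook. The hooks at the points of a
diagonal are disjoint. Thus exactly one multiflow for $S$ attains the value
$\theta(A(S))$, and its weight is a power of $q$ times $t^{A(S)}$.
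\end{proof}

\begin{lemma}\label{lm:count}
Each $A\in\Ascr$ equals $A(S_A)$ for some $d$-cortege $S_A$. Over any field,
the space of invariant functionals on $\Lambda^{\otimes L}$ has dimension
$|\Ascr|$.
\end{lemma}

\begin{proof}
We use Stanley's transfer map~\cite{St}. Order the inner vertices by
reachability. Let $h(p)$ be the largest sum of entries of $A$ along a path
ending at $p$. Then
\[
A(p)=h(p)-\max_{p'<p}h(p'),
\]
where the empty maximum is 0. Hence $A\mapsto h$ is a bijection from $\Ascr$ to
the set of order-preserving maps into $\{0,\ldots,d\}$. These maps are the
plane partitions in an $m\times n\times d$ box.

For $a\in[d]$, the set $\{p: h(p)-A(p)<a\le h(p)\}$ is an antichain, that is,
the diagonal of a minor. Each $p$ lies in exactly $A(p)$ of these $d$ sets.
This gives $S_A$.

By the dual Cauchy identity, the coefficient in (T2) is the number of
semistandard tableaux with $m$ rows, $d$ columns and entries in $[m+n]$.
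Subtracting $i$ from the $i$th row turns them into the plane partitions in an
$m\times d\times n$ box.
\end{proof}

\subsection{The criterion}

Define a linear map $\pi:\Lambda^{\otimes L}\to\Rscr$ by
$\pi(e_S):=q^{\kappa(S)}[S]$, and by zero on the weight spaces other than
$(m^d)$.

\begin{lemma}\label{lm:inv}
The map $\pi$ vanishes on the images of all $E_a^{(r)},F_a^{(r)}$ with $r\ge1$.
\end{lemma}

\begin{proof}
It suffices to work over $\Qset(q)$. There we may take $r=1$ and compute in
$\Lscr$.

Let $w$ be a word such that $E_ae_w$ has weight $(m^d)$. Call a position white
if its letter contains $a$ but not $a+1$, and black in the reverse case.
By~\eqref{eq:coprod},
\begin{equation}\label{eq:E}
E_ae_w=\sum_{i\text{ black}}v^{h_i}e_{w^{(i)}}.
\end{equation}
Here $w^{(i)}$ is obtained by making $i$ white, and $h_i$ is the number of
white positions before $i$ minus the number of black ones. The corteges
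$w^{(i)}$ differ only in their factors $a$ and $a+1$. These pairs of factors
form a homogeneous family, and $\kappa-|I_{a+1}|$ does not depend on $i$. Apply
Lemma~\ref{lm:match} to these pairs. It remains to show, for every matching
$M$, that
\begin{equation}\label{eq:cancel}
\sum_{i\,:\,M\text{ feasible for }w^{(i)}}v^{h_i}q^{\xi(w^{(i)},M)}=0.
\end{equation}
If this sum is nonempty, then one couple $\{i<j\}$ of $M$ has both ends black
in $w$, and every other couple has ends of different colors. So the sum has
exactly the two terms $i$ and $j$. The colored positions between $i$ and $j$
are matched among themselves, whence $h_i=h_j+1$. Also
$\xi(w^{(i)},M)=\xi(w^{(j)},M)+1$. The ratio of the two terms is $vq=-1$, and
they cancel.

Similarly, $F_ae_w$ is a sum over the white positions $i$. The position $i$ is
made black, and the coefficient is $v^{-h'_i}$, where $h'_i$ is the number of
white positions after $i$ minus the number of black ones. Now the exceptional
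couple $\{i<j\}$ has both ends white. We have $h'_i=h'_j+1$, and $\xi$ is
smaller by one for the term $i$ than for the term $j$. The ratio is
$v^{-1}q^{-1}=-1$.
\end{proof}

\begin{theorem}\label{tm:crit}
Let $\Kset$ be a nonzero commutative ring and $q\in\Kset$ an invertible
element. Let $S_1,\ldots,S_N$ be $d$-corteges and $c_1,\ldots,c_N\in\Kset$.
Then $\sum_sc_s[S_s]=0$ in $\Rscr$ if and only if
\begin{equation}\label{eq:bal}
\sum_{s=1}^N c_s\sum_{\phi\in\Phi(S_s;A)}q^{\zeta(\phi)}=0
\qquad\text{for all }A\in\Ascr.
\end{equation}
The assertion becomes false if any one matrix is removed from $\Ascr$.
\end{theorem}

\begin{proof}
First work over $\Zq$. Order $\Ascr$ by $\theta$, breaking ties arbitrarily. By
Lemma~\ref{lm:lead}, the matrix $(\tau_A([S_B]))_{A,B\in\Ascr}$ is triangular
with powers of $q$ on the diagonal. So there are $\Zq$-linear combinations
$f_B$ of the products $[S_A]$ such that $\tau_A(f_B)$ is 1 for $A=B$ and 0 for
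all other $A\in\Ascr$.

Over $\Qset(q)$, any functional on the image of $\pi$ pulls back to an
invariant functional, by Lemma~\ref{lm:inv}. By Lemma~\ref{lm:count}, this
image has dimension at most $|\Ascr|$. The linearly independent elements $f_A$
therefore form a basis of it. Consequently
\begin{equation}\label{eq:expand}
[S]=\sum_{A\in\Ascr}\tau_A([S])\,f_A
\end{equation}
for every $d$-cortege $S$. Both sides are defined over $\Zq$, so this equality
holds for all $\Kset,q$.

By~\eqref{eq:tau} and~\eqref{eq:expand}, the equations~\eqref{eq:bal} imply the
identity. The converse follows by applying $\tau_A$. Finally, $f_B$ is a
nonzero combination of products of $d$ minors that satisfies all the equations
except the one for $B$.
\end{proof}

For a family $\Iscr$ of $d$-corteges, repetitions allowed, call $(S,A,\phi)$ a
\emph{configuration} if $S\in\Iscr$, $A\in\Ascr$ and $\phi\in\Phi(S;A)$. Taking
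$\Kset=\Zq$ and comparing coefficients in~\eqref{eq:bal} gives the bijective
form of the criterion.

\begin{corollary}
Let $\alpha:\Iscr\to\Zset$ and $\beta:\Kscr\to\Zset$ be functions on two
families of $d$-corteges. The identity
$\sum_{\Iscr}q^{\alpha(S)}[S]=\sum_{\Kscr}q^{\beta(S')}[S']$ is universal if
and only if there is a bijection $(S,A,\phi)\mapsto(S',A,\phi')$ between the
configurations for $\Iscr$ and for $\Kscr$ which preserves $A$ and satisfies
$\alpha(S)+\zeta(\phi)=\beta(S')+\zeta(\phi')$.
\end{corollary}

\noindent\underline{\emph{Remark 1.}} Let $d=2$. By (F2), all multiflows with
overlay $H_A$ have the same matching $M_A$, and their corteges are homogeneous
with $S_A$. For $S$ homogeneous with $S_A$, Lemma~\ref{lm:match} gives
$\tau_A([S])=\gamma_Aq^{\xi(S,M_A)-|I_2|}$ if $M_A$ is feasible for $S$, and
$\tau_A([S])=0$ otherwise. The factor $\gamma_A$ does not depend on $S$, and
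taking $S=S_A$ shows that it is a power of $q$. So the equation for $A$ is the
balance condition of~\cite{DK} for the matching $M_A$.
\medskip

The algorithm uses the criterion in the following form.

\begin{corollary}\label{cor:ker}
Let $\Kset$ be a field. Then $\sum_sc_s[S_s]=0$ if and only if the vector
$z:=\sum_sc_sq^{-\kappa(S_s)}e_{S_s}$ belongs to $(\Lambda^{\otimes L})^+$.
\end{corollary}

\begin{proof}
The functionals $\tau_A\circ\pi$, $A\in\Ascr$, are invariant. They are linearly
independent, since the $f_B$ lie in the image of $\pi$. By
Lemma~\ref{lm:count}, they span the space of invariant functionals. By
Theorem~\ref{tm:crit}, the identity therefore holds exactly when all invariant
functionals vanish on $z$. Since $z$ has weight $(m^d)$ and
$(\Lambda^{\otimes L})^+$ is a graded subspace, this means that
$z\in(\Lambda^{\otimes L})^+$.
\end{proof}

\section{Recognition in polynomial time}\label{sec:alg}

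The system~\eqref{eq:bal} can have exponentially many nontrivial equations. We
now decide whether they all hold, without listing them. Index sets are given by
their incidence vectors.

\begin{theorem}\label{tm:alg}
{\rm(i)} Let $\Kset$ be a field in which $1+q^2+\cdots+q^{2r-2}\ne0$ for
$1\le r\le dL$. Then the validity of~\eqref{eq:id} can be decided
deterministically with $N^{O(1)}L^{O(d^2)}$ arithmetic operations and zero
tests in $\Kset$.

{\rm(ii)} For $d=2$, $(NL)^{O(1)}$ such operations suffice over every field and
for every $q\ne0$.

{\rm(iii)} Consider a relation $\sum_sc_sq^{\delta_s}[S_s]=0$ of degree $d$,
with integers $c_s,\delta_s$ written in binary and total input length $\ell$.
Its universality can be decided deterministically with
$\ell^{O(1)}L^{O(d^2)}$ bit operations.
\end{theorem}

The hypothesis of (i) holds if $q$ is not a root of unity. It also holds for
$q=\pm1$ in characteristic zero, which covers ordinary minors.

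\subsection{The algorithm}

Let $\Kset$ be any field, and let $B_{s,1},\ldots,B_{s,L}$ be the letters of
the word of $S_s$. After stage $i$ we hold a module $V$ and vectors
$u_1,\ldots,u_N\in V$ with the following property.
\begin{enumerate}
\item[(P$_i$)] There is an isomorphism of $V$ onto a direct summand of
$\Lambda^{\otimes i}$ which sends each $u_s$ to
$e_{B_{s,1}}\otimes\cdots\otimes e_{B_{s,i}}$.
\end{enumerate}
The isomorphism itself is never computed. We store only the weights of a graded
basis of $V$, the coordinates of the $u_s$, and the matrices of
$E_a^{(r)},F_a^{(r)}$ for $r\le L$. Higher divided powers act by zero.

\medskip\noindent\textbf{Algorithm.} Start with the trivial module $V=\Kset$
and all $u_s=1$. For $i=1,\ldots,L$, perform two steps.

\smallskip
\emph{Step 1.} Replace $V$ by $V\otimes\Lambda$, using~\eqref{eq:coprod}, and
replace each $u_s$ by $u_s\otimes e_{B_{s,i}}$.

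\smallskip
\emph{Step 2.} By solving a linear system, find a basis of
\[
\Nscr:=\{\psi\in\operatorname{End}_U(V):\ \psi u_1=\cdots=\psi u_N=0\}.
\]
If some basis element $\psi$ is not nilpotent, replace $V$ by
$\ker\psi^{\dim V}$ and repeat Step~2. Otherwise the stage ends.

\smallskip
After stage $L$, declare the identity valid if and only if
$\sum_sc_sq^{-\kappa(S_s)}u_s\in V^+$.

\begin{lemma}\label{lm:alg}
The algorithm is correct for every field, every $q\ne0$ and every $d$. At the
end of each stage,
\begin{equation}\label{eq:size}
\dim V\le N\sum_\lambda(\dim T(\lambda))^2,
\end{equation}
where $\lambda$ runs over the partitions with at most $d$ parts, each at most
$L$.
\end{lemma}

\begin{proof}
Step~1 turns (P$_{i-1}$) into (P$_i$). In Step~2, Fitting's lemma gives the
decomposition of modules
\[
V=\ker\psi^{\dim V}\oplus\operatorname{im}\psi^{\dim V}.
\]
The first summand contains all the $u_s$. It is smaller than $V$ because $\psi$
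is not nilpotent. So Step~2 preserves (P$_i$) and terminates. If
$\Lambda^{\otimes L}=V\oplus V'$, then
$(\Lambda^{\otimes L})^+=V^+\oplus (V')^+$. The final answer is therefore
correct by Corollary~\ref{cor:ker}.

At the end of a stage, $\Nscr$ is an algebra, not necessarily unital, spanned
by nilpotent elements. By a theorem of Wedderburn it is nilpotent. (Otherwise,
after extension of scalars to an algebraic closure, it would map onto a full
matrix algebra. That algebra would be spanned by matrices of trace zero, which
is impossible.) In particular, $\Nscr$ contains no nonzero idempotent.

By (T1), we can write $V=\bigoplus_\lambda T(\lambda)\otimes W_\lambda$, where
$U$ acts on the first factors only. The component of $u_s$ in
$T(\lambda)\otimes W_\lambda$ lies in $T(\lambda)\otimes W_{\lambda,s}$ for
some subspace $W_{\lambda,s}$ of dimension at most $\dim T(\lambda)$. Suppose
that $\dim W_\lambda>N\dim T(\lambda)$. Then some nonzero projection $P$ of
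$W_\lambda$ annihilates all the $W_{\lambda,s}$. The map $1\otimes P$, extended
by zero to the other summands, is a nonzero idempotent in $\Nscr$. This
contradiction gives $\dim W_\lambda\le N\dim T(\lambda)$, and~\eqref{eq:size}
follows.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:alg}}

Step~1 multiplies $\dim V$ by $2^d$, and each repetition of Step~2 lowers it.
All computations are linear algebra on $V$ and $\operatorname{End}_\Kset(V)$.
So the number of operations is polynomial in $N$, $L$, $2^d$ and the right-hand
side of~\eqref{eq:size}.

There are at most $(L+1)^d$ partitions in~\eqref{eq:size}. In case (i), fact
(T3) gives $\dim T(\lambda)\le(L+1)^{d(d-1)/2}$, so the right-hand side is at
most $N(L+1)^{d^2}$. In case (ii), fact (T4) bounds it by $N(L+1)^6$. This
proves (i) and (ii).

For (iii), we avoid coefficient growth by passing to small prime fields. By
Theorem~\ref{tm:crit}, we must decide whether all the Laurent polynomials
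\[
P_A(q):=\sum_sc_sq^{\delta_s}\tau_A([S_s]),\qquad A\in\Ascr,
\]
vanish. The grid has $2mn$ edges, so a cortege has at most $2^{2dmn}$
multiflows. The weight of a multiflow is a product of at most $2dmn$ factors
$t_{ij}^{\pm1}$. Sorting these factors shows that
$|\zeta(\phi)|\le D:=(2dmn)^2$.

Sort the terms by $\delta_s$, and cut the list wherever two consecutive
exponents differ by more than $2D$. Different pieces contribute to disjoint
ranges of exponents in each $P_A$, so they can be tested separately. Within one
piece, shift the exponents so that the least one equals $D$. Then each $P_A$ is
a polynomial of degree at most $2DN$. Its coefficients are less than
$C:=1+2^{2dmn}\sum_s|c_s|$ in absolute value.

Take the first $1+\lceil\log_2C\rceil$ primes $p$ greater than
$2DN+dL(dL+1)+1$. Their product exceeds $C$. By Chebyshev's estimates, their
magnitudes are polynomial in the input length. In each $\mathbb F_p$, at most
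$dL(dL+1)$ elements $q_0$ satisfy $q_0^{2r}=1$ for some $r\in[dL]$. More than
$2DN$ nonzero elements remain, and each of them satisfies the hypothesis
of~(i). Run the algorithm for all these pairs $(\mathbb F_p,q_0)$.

A universal identity passes every test. Conversely, if all tests succeed, then
each $P_A$ has more than $2DN$ roots modulo each chosen prime. Its coefficients
are then divisible by the product of the primes, so $P_A=0$. \qed

\section{Quantizing a commutative identity}\label{sec:np}

Let $\Iscr,\Kscr$ be families of 2-corteges whose union is homogeneous. They
are \emph{balanced} if every matching is feasible for as many members of
$\Iscr$ as of $\Kscr$. This is the condition for
$\sum_\Iscr[S]=\sum_\Kscr[S']$ to hold for ordinary minors~\cite{DKK}.
Problem~$(\ast)$ of~\cite[Sect.~8.1]{DK} asks whether given balanced families
admit integer exponents $\alpha,\beta$ that make them $q$-balanced.
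By~\cite[Theorems~5.1 and~7.1]{DK}, this is the same as asking for a universal
identity
\[
\sum\nolimits_\Iscr q^{\alpha(S)}[S]=\sum\nolimits_\Kscr q^{\beta(S')}[S'].
\]

\begin{theorem}\label{tm:np}
Problem $(\ast)$ is NP-complete, whether the input consists of the corteges
alone or of the corteges with all their feasible matchings. It remains
NP-complete when no cortege occurs twice in $\Iscr\sqcup\Kscr$ and all corteges
have the flag form
\[
S_X:=\bigl([k]\,|\,X,\ [k]\,|\,[2k]-X\bigr),\qquad X\subset[2k],\quad |X|=k.
\]
\end{theorem}

First we check membership in NP. Given a solution, $q$-balancedness pairs the
occurrences of each matching in $\Iscr$ with those in $\Kscr$. It prescribes
the difference of the exponents of paired terms, and this difference is at most
$L$ in absolute value. Join paired terms by an edge. Adding a constant to all
exponents in one connected component preserves the conditions. So there is a
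solution with exponents in $[0,NL]$, where $N=|\Iscr|+|\Kscr|$. It can be
verified by Theorem~\ref{tm:alg}(iii).

For hardness we reduce from 3-SAT. The identity will be a signed sum of
Pl\"ucker relations, and the cancellations between them will impose conditions
on the exponents.

\subsection{Sums of Pl\"ucker relations}

We work over $\Zq$. Write $Ja$ for $J\cup\{a\}$, and put
\[
\langle X\rangle:=(-q)^{\sum_{a\in X}(a-1)}[S_X],\qquad
\nu(J,a):=|\{j\in J: j<a\}|.
\]
Let $J\subset[2k]$ and $|J|=k-1$. Apply Lemma~\ref{lm:inv} to the word with
empty letters at the rows, white columns $J$, and all other columns black.
In~\eqref{eq:E} the exponent of $v$ at column $a$ is $2\nu(J,a)-(a-1)$. We
obtain the quantum Pl\"ucker relation
\begin{equation}\label{eq:pl}
\sum_{a\in[2k]-J}q^{-2\nu(J,a)}\langle Ja\rangle=0.
\end{equation}
Call $J$ \emph{high} if $|[a]-J|\ge|[a]\cap J|+2$ for $2\le a\le2k$. In
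particular, a high set contains neither 1 nor 2.

\begin{lemma}\label{lm:free}
Let $\Jscr$ be a collection of high $(k-1)$-sets. Let coefficients $g_X\in\Zq$
be given, with $g_X=0$ unless $X$ contains a member of $\Jscr$. Then
$\sum_Xg_X\langle X\rangle=0$ if and only if, for all $X$,
\begin{equation}\label{eq:g}
g_X=\sum_{J\in\Jscr,\ a\,:\ X=Ja}g_{J1}\,q^{-2\nu(J,a)}.
\end{equation}
\end{lemma}

\begin{proof}
Sufficiency follows from~\eqref{eq:pl}. For necessity, subtract from the given
identity $g_{J1}$ times~\eqref{eq:pl}, for each $J\in\Jscr$. Since $J1$
contains no other member of $\Jscr$, this removes all terms
$\langle J1\rangle$.

Each remaining set $X=Ja$ has $a\ge2$. Hence every initial interval of $[2k]$
has at least as many elements outside $X$ as in $X$. Equivalently, the $i$th
element of $X$ exceeds the $i$th element of its complement, for every $i$. So
$X$ can be read from $A(S_X)$ by taking the rightmost nonzero entry of each
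row. The matrices $A(S_X)$ of the remaining terms are therefore distinct, and
these terms are linearly independent by Lemma~\ref{lm:lead}. Their coefficients
vanish, which is~\eqref{eq:g}.
\end{proof}

Fix an integer $p$ and put $k:=p+6$. A \emph{state} is a tuple
$x=(b,\sigma,\rho)$ with $b\in\{0,1\}^p$, $\sigma\in[3]$ and $\rho\in[4]$. Let
$J(x)\subset[2k]$ be the set with incidence vector
\[
000\ \ R_\rho\ \ \Sigma_\sigma\ \ Y_{b_1}\cdots Y_{b_p}\ \ 11.
\]
Here $R_\rho$ has length 4 and a single 1, at place $\rho$. The block
$\Sigma_\sigma$ has length 3 and a single 0, at place $\sigma$. Finally,
$Y_0=10$ and $Y_1=01$. Then $|J(x)|=k-1$. The excess of zeros over ones is 3
before $R_\rho$, 5 before $\Sigma_\sigma$, and 4 before each later block. It
follows that $J(x)$ is high.

Call two states \emph{adjacent} if they differ in exactly one of their $p+2$
coordinates. Two distinct sets $J(x),J(x')$ lie in a common $k$-set exactly
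when $x,x'$ are adjacent. That $k$-set contains a third set $J(x'')$ only if
the states differ in $\sigma$, and then $x''$ has the third value of $\sigma$.

Let $|b|$ be the number of ones in $b$. Define the sign
\[
\varepsilon(b,\sigma,\rho):=
\begin{cases}(-1)^{|b|+\rho}&\text{if }\sigma=1,\\
-(-1)^{|b|+\rho}&\text{if }\sigma=2,3.\end{cases}
\]
In a set $Z$ of states, a \emph{triple} consists of three states $x_1,x_2,x_3$
that differ only in $\sigma$, which equals $1,2,3$, respectively. A \emph{link}
is a pair of adjacent states of $Z$ not contained in a triple. We call $Z$
\emph{admissible} if the two states of every link have opposite signs.

For admissible $Z$, put
\[
c_X:=\sum_{x\in Z\,:\,J(x)\subset X}\varepsilon(x).
\]
This number is $\pm1$ if the sum has one or three terms, and 0 otherwise. Let
$\Iscr_Z$ and $\Kscr_Z$ consist of the corteges $S_X$ for which
$c_X(-1)^{\sum_{a\in X}(a-1)}$ equals $1$ and $-1$, respectively. At $q=1$, the
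expression $\sum c_X\langle X\rangle$ is a signed sum of
relations~\eqref{eq:pl}. Each of these cancels matching by matching,
by~\eqref{eq:cancel}. So $\Iscr_Z,\Kscr_Z$ are balanced.

\begin{lemma}\label{lm:pot}
For admissible $Z$, problem $(\ast)$ for $\Iscr_Z,\Kscr_Z$ has a solution if
and only if there is a function $y:Z\to\Zset$ such that:
\begin{enumerate}
\item[\rm(a)] $y(x)=y(x')$ for each link whose states differ in a bit or in
$\sigma$;
\item[\rm(b)] $y(x')=y(x)-2$ for each link whose states have $\rho<\rho'$;
\item[\rm(c)] $y(x_1)\in\{y(x_2),y(x_3)\}$ for each triple.
\end{enumerate}
\end{lemma}

\begin{proof}
A solution is an identity $\sum g_X\langle X\rangle=0$ in which each $g_X$ is
$c_X$ times a power of $q$. Since $c_{J(x)1}=\varepsilon(x)$, the possible
coefficients at the sets $J(x)1$ can be written as
\[
g_{J(x)1}=\varepsilon(x)\,q^{y(x)-2|b|+2\sigma},\qquad y(x)\in\Zset.
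\]
By Lemma~\ref{lm:free}, the other coefficients must be given by~\eqref{eq:g},
and these values always give an identity. It remains to see when they have the
required form.

If the sum~\eqref{eq:g} has one term, there is no condition. If it has two
terms, they must cancel. Changing a bit from 0 to 1 lowers the corresponding
value of $\nu$ by one and raises $|b|$ by one. Changing $\sigma$ changes $\nu$
by the same amount as $\sigma$. In both cases $-2|b|+2\sigma-2\nu$ is
unchanged, which gives (a). If $\rho<\rho'$, the value of $\nu$ for $x$ exceeds
that for $x'$ by one, which gives~(b).

For a triple, the condition is that $q^{y(x_2)}+q^{y(x_3)}-q^{y(x_1)}$ be a
power of $q$. This is equivalent to (c).
\end{proof}

\subsection{Two gadgets}

Consider systems of constraints on integer unknowns, of two kinds:
\[
\text{\emph{choice}: }\ y_1\in\{y_2,y_3\},\qquad\qquad
\text{\emph{shift}: }\ y_2=y_1-4.
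\]
Deciding their solvability is NP-hard. Indeed, given a 3-SAT formula, take an
unknown $y_0$, an unknown $y_l$ for each literal $l$, and an unknown $y_C$ for
each clause $C$. Impose $y_{\neg u}=y_u-4$ for each variable $u$. For each
clause $C=l_1\vee l_2\vee l_3$, impose
\[
y_0\in\{y_{l_1},y_C\},\qquad y_C\in\{y_{l_2},y_{l_3}\}.
\]
In a solution, the set of literals $l$ with $y_l=y_0$ meets every clause and
contains no two opposite literals. So the formula is satisfiable. Conversely,
given a satisfying assignment, put $y_0=0$. Put $(y_u,y_{\neg u})=(0,-4)$ if
$u$ is true, and $(y_u,y_{\neg u})=(4,0)$ if $u$ is false. Every true literal
then has value 0, and suitable $y_C$ exist.

We realize each kind of constraint by a set of states with six bits. Put
\begin{gather*}
\omega_1=110000,\qquad\omega_2=001100,\qquad\omega_3=000011,\\
\omega'_1=100000,\qquad\omega'_2=001000,\qquad\omega'_3=000010,
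\end{gather*}
and write $\mathbf 0$ for a string of zeros. The state $(\omega_i,1,1)$ is
called the $i$th \emph{terminal}.

The \emph{choice gadget} consists of the states
\[
(\mathbf 0,i,1),\quad(\omega'_i,i,1),\quad(\omega_i,i,1),\quad(\omega_i,1,1)
\qquad(i=1,2,3),
\]
where the last two coincide for $i=1$. Its only triple is formed by the states
$(\mathbf 0,i,1)$. Its links join consecutive distinct states in each of the
three displayed lists. So conditions (a)--(c) amount to the choice constraint
on the three terminal values.

The \emph{shift gadget} consists of the states
\begin{gather*}
(\omega_1,1,1),\ (\omega'_1,1,1),\ (\omega'_1,1,2),\ (\mathbf 0,1,2),\
(\mathbf 0,1,3),\\
(\omega'_2,1,3),\ (\omega'_2,1,4),\ (\omega_2,1,4),\ (\omega_2,1,1).
\end{gather*}
Only consecutive states of this list are adjacent. Along it, $\rho$ increases
three times and decreases once. So (a) and (b) amount to the shift constraint
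on the two terminal values.

Both gadgets are admissible. Indeed, each link changes a bit, or changes the
parity of $\rho$, or joins a state with $\sigma=1$ to one with $\sigma\ne1$.

\subsection{Completing the proof of Theorem~\ref{tm:np}}

Take a system with at most $t$ unknowns and at most $t$ constraints. We must
connect the gadgets using only $O(\log t)$ bits, so that the number of
matchings stays polynomial.

Put $r:=1+\lceil\log_2t\rceil$. Give the unknowns $\eta$ distinct codes
$\widehat\eta\in\{0,1\}^r$ with an even number of ones. Give the constraints
$G$ distinct codes $\widehat G$ of the same kind. Distinct codes differ in at
least two bits.

Let $p:=2r+9$. Split a bit string into four fields $(b^1;b^2;h;b^3)$, where
$b^1,b^2\in\{0,1\}^r$ and $b^3\in\{0,1\}^6$, and the \emph{level}
$h\in\{0,1,2,3\}$ is written as the three bits $1^h0^{3-h}$. Let $Z$ consist of
the following states. A star stands for all strings of the appropriate length,
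and $\sigma=\rho=1$ on levels 0, 1 and 2.
\begin{itemize}
\item Level 0: the cube $(\widehat\eta;\ast;0;\ast)$, for each unknown $\eta$.
\item Level 1: the state $(\widehat\eta;\widehat G;1;\omega_i)$, whenever
$\eta$ is the $i$th argument of $G$.
\item Level 2: the cube $(\ast;\widehat G;2;\omega_i)$, for each constraint $G$
and each of its argument places $i$.
\item Level 3: for each constraint $G$, a copy of its gadget, in which
$(b^3,\sigma,\rho)$ is replaced by
$((\mathbf 0;\widehat G;3;b^3),\sigma,\rho)$.
\end{itemize}

Two different listed pieces on the same level are never adjacent, because
distinct codes, as well as distinct $\omega_i$, differ in at least two bits.
Adjacent states on different levels lie on consecutive levels and agree in all
other coordinates. Hence there are only two kinds of adjacency between pieces.
First, each state of level 1 is joined to the cube of its unknown $\eta$ and to
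the cube of its place $(G,i)$. Second, the cube of $(G,i)$ is joined to the
$i$th terminal of the gadget of $G$.

All links outside the gadgets change one bit. So $Z$ is admissible. On these
links, condition (a) says exactly that $y$ has a common value on the cube of an
unknown and on all the connections from that cube to terminals, the terminals
included. Inside the gadgets, conditions (a)--(c) express the given
constraints. By Lemma~\ref{lm:pot}, problem $(\ast)$ for $\Iscr_Z,\Kscr_Z$ has
a solution if and only if the system has one.

Finally, $k=2r+15=O(\log t)$. There are at most $4^k$ corteges $S_X$ and at
most $4^k$ noncrossing perfect matchings of $[2k]$. So the two families,
together with all their feasible matchings, can be listed in time polynomial in
$t$. By construction, no cortege occurs twice. \qed

\section{Concluding remarks}\label{sec:concl}

For quadratic identities, Theorems~\ref{tm:alg} and~\ref{tm:np} settle both
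algorithmic questions considered in~\cite{DK}. Given exponents can be checked
in polynomial time, whereas deciding whether suitable exponents exist is
NP-complete.

In higher degrees, Theorem~\ref{tm:crit} holds without restrictions, but two
questions on running time are not answered here. First, for $d\ge3$ and a root
of unity $q$ outside the scope of Theorem~\ref{tm:alg}(i), the algorithm is
still correct, but we bound its cost only through~\eqref{eq:size}. Second, the
exponent in Theorem~\ref{tm:alg} grows with $d$. We do not know whether
identities can be recognized in deterministic polynomial time when $d$ is part
of the input. Already for $q=1$ and $m=2$, the substitution
$z_j=x_{2j}/x_{1j}$ shows that this would include identity testing for
arbitrary sums of products of differences $z_i-z_j$.

\end{document}
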